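\documentclass[a4paper,10pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{deflemma}[definition]{Definition-Lemma}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Bernstein polynomials of linear free divisors \\ via Stokes' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sevenheck's theorem that the Bernstein polynomial of a
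reductive linear free divisor is, up to a shift, the spectral polynomial of its
logarithmic Gau\ss-Manin system. It consists of an induction on the degree of a
polynomial and of integration by parts over an orbit of a compact group.
\end{abstract}

\section{Introduction}

This note contains an elementary proof of the main theorem of \cite{Sev1}. Let
$D=h^{-1}(0)\subset\dC^n$ be a reductive linear free divisor (see \cite{BM},
\cite{GMNS}) and let $f$ be a generic linear form. The Gau\ss-Manin systems of
$f$ on the fibres $h^{-1}(t)$ have a logarithmic extension $G_1(\log D)$ over
$t=0$, introduced in \cite{dGMS}. The theorem says that the characteristic
polynomial of its residue is $b_h(s-1)$, where $b_h$ is the Bernstein polynomial
of $h$.

The proof in \cite{Sev1} realizes the Gau\ss-Manin system as a direct image of a
twisted $\cD$-module, obtains a divisibility from $V$-filtrations, and then
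compares degrees. It relies on three earlier results: the normal form of the
connection from \cite{dGMS}, Gyoja's theorem that Sato's $b$-function is the
Bernstein polynomial \cite[corollary 2.5.10]{Gyo}, and the symmetry of $b_h$, due
to Granger and Schulze \cite{GS}. The normal form is also the source of the cyclic
presentation of the Gau\ss-Manin system in \cite{Sev2}. Later, Narv\'aez Macarro
and Sevenheck \cite{NS} derived a presentation of this kind, in terms of $b_h$,
from tautological systems and Spencer complexes, under the additional hypothesis
that $D$ is strongly Koszul.

We use none of these results, and no theory of $\cD$-modules. The idea is to
regard $G_1(\log D)$ as a module over $\dC[t\partial_t]$ instead of $\dC[t]$. It
is then generated by one element, for reasons of degree. Multiplication by $t$
acts on this generator as a polynomial $p(t\partial_t)$, and $p$ is the
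characteristic polynomial of the residue up to a scalar. To identify $p$, we
integrate $e^{-f}h^{-m-1}$ over a compact cycle in the complement of $D$. The
resulting numbers satisfy $c_{m-1}=p(m)c_m$, and each Bernstein equation gives a
second recursion for them. Comparing the two shows that $p(-s-1)$ generates the
Bernstein ideal. The same integral gives the symmetry of $b_h$ in one line. All we
assume is Saito's criterion, the existence of a compact real form of a reductive
group, and Stokes' formula.

Several ingredients are borrowed. Moving Sato's operator onto $e^{-f}$ by
transposition is the central step of \cite{Sev1}, where it is carried out inside a
direct image. The reduction in lemma \ref{lem:cyclic} is modelled on the
description of the Jacobian algebra of $(f,h)$ in \cite[section 3.2]{dGMS}. A
maximal compact subgroup is used in \cite[section 2.2]{dGMS} to show that a
relative volume form is not exact. Finally, for the normal crossing divisor the
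$c_m$ are the coefficients of a period familiar from mirror symmetry (see, e.g.,
\cite{Giv}).

\section{Linear Free Divisors and a cyclic vector}
\label{sec:LFD}

We first collect the definitions and then show that the logarithmic
Gau\ss-Manin system has a cyclic vector for $t\partial_t$. Put $V=\dC^n$. All
algebraic sheaves are identified with their global sections, so that
$\cO_V=\dC[x_1,\ldots,x_n]$. We write $\vol=dx_1\wedge\ldots\wedge dx_n$,
$E=\sum x_i\partial_{x_i}$, and $\xi_A$ for the vector field $x\mapsto Ax$ given
by a matrix $A$.

\begin{deflemma}[\cite{Sai}, \cite{BM}, \cite{GMNS}, \cite{dGMS}]
Let $D=h^{-1}(0)\subset V$ with $h$ reduced. Let $G$ be the identity component of
the stabilizer of $D$ in $\Gl(V)$, and $\fg$ its Lie algebra.
\begin{enumerate}
\item
$D$ is a linear free divisor if the module of vector fields tangent to $D$ has an
$\cO_V$-basis of the form $\xi_{A_1},\ldots,\xi_{A_n}$. In that case
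$A_1,\ldots,A_n$ is a basis of $\fg$, and Saito's criterion states that
\begin{equation}\label{eq:Saito}
\det(A_1x,\ldots,A_nx)=\kappa\cdot h(x)\qquad\text{for some }\kappa\in\dC^*.
\end{equation}
Thus $h$ is homogeneous of degree $n$. There is a character $\chi$ of $G$ with
$h\circ k=\chi(k)h$ for $k\in G$.
\item
$D$ is reductive if $G$ is. A linear form $f\in V^*$ is generic if its $G$-orbit
is open, that is, if the linear forms $\xi_A(f)$, $A\in\fg$, span $V^*$.
\end{enumerate}
\end{deflemma}

From now on $D$ is a reductive linear free divisor and $f$ is generic. Fix a
maximal compact subgroup $K\subset G$. It is connected, and its Lie algebra $\fk$
is a real form of $\fg$. We choose coordinates in which $K\subset U(n)$, and we
take for $A_1,\ldots,A_n$ a real basis of $\fk$. Write $f=\sum a_ix_i$ and
$h^*(y):=\overline{h(\overline y)}$. The form $\xi_{A_i}(f)$ has the coefficient
vector $A_i^{\mathsf T}a=-\overline{A_i\overline a}$. By \eqref{eq:Saito}, the
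genericity of $f$ is therefore equivalent to $h^*(a)\neq0$.

\begin{definition}[{\cite[section 4]{dGMS}, \cite{Sev1}}]
Put $T=\Spec\dC[t]$ and
$\Omega^k_{V/T}(\log D):=\Omega^k_V(\log D)\big/\frac{dh}{h}\wedge\Omega^{k-1}_V(\log D)$,
with $t$ acting as multiplication by $h$. The families of Brieskorn lattices and
of Gau\ss-Manin systems are
$$
G_0(\log D):=\frac{\Omega^{n-1}_{V/T}(\log D)[\theta]}
{(\theta d-df\wedge)\,\Omega^{n-2}_{V/T}(\log D)[\theta]},
\qquad G(\log D):=G_0(\log D)[\theta^{-1}].
$$
Their connection is determined by the Leibniz rule and by its values on a form
$\alpha$ not involving $\theta$:
\begin{equation}\label{eq:connection}
\nabla_{\theta\partial_\theta}\,\alpha=\theta^{-1}f\alpha,\qquad
\nabla_{t\partial_t}\,\alpha=\tfrac1n\left(\Lie_E\alpha-\theta^{-1}f\alpha\right).
\end{equation}
Setting $\theta=1$ we get
$$
L:=G_1(\log D)=\Omega^{n-1}_{V/T}(\log D)\big/(d-df\wedge)\,\Omega^{n-2}_{V/T}(\log D),
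$$
with the operator $\sigma:=\nabla_{t\partial_t}=\frac1n(\Lie_E-f)$, which
satisfies $\sigma t=t(\sigma+1)$. The spectral polynomial $b_{G_1(\log D)}$ is the
characteristic polynomial of the residue, i.e., of $\sigma$ acting on $L/tL$.
\end{definition}

It will be part of the proof that $L/tL$ has finite dimension. In \cite{Sev1} the
spectral polynomial is written as $\prod_{i=1}^n(s-\frac{i-1-\nu_i}{n})$. This is
the same polynomial, because in the basis used there the residue is triangular
with diagonal entries $\frac{i-1-\nu_i}{n}$.

Put $\eta:=\frac{dh}{nh}$ and $\omega:=\iota_E\frac{\vol}{h}$. Then
$\iota_E\eta=1$, $\eta\wedge\omega=\frac{\vol}{h}$ and $\Lie_E\omega=0$. For
$g\in\cO_V$ we denote by $[g]\in L$ the class of $g\omega$, so that
\begin{equation}\label{eq:sigma}
t[g]=[hg],\qquad n\sigma[g]=[E(g)]-[fg].
\end{equation}

\begin{lemma}\label{lem:cyclic}
Every element of $L$ is of the form $[g]$, and $L=\dC[\sigma]\cdot[1]$.
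\end{lemma}
\begin{proof}
If $\alpha\in\Omega^{n-1}_V(\log D)$, then $\eta\wedge\alpha=g\frac{\vol}{h}$ for
some $g\in\cO_V$. Contraction with $E$ gives
$\alpha-\eta\wedge\iota_E\alpha=g\omega$, so the class of $\alpha$ is $[g]$.

Let $\xi=\xi_A$ with $A\in\fg$ and $\xi(h)=0$. For $g\in\cO_V$ put
$\beta=\iota_\xi(g\omega)$. Then $\eta\wedge\beta=-\iota_\xi(g\frac{\vol}{h})$,
and Cartan's formula yields
$$
\eta\wedge(d-df\wedge)\beta=(d-df\wedge)\,\iota_\xi\Big(g\frac{\vol}{h}\Big)
=\big(\xi(g)+\tr(A)g-\xi(f)g\big)\frac{\vol}{h}.
$$
This and \eqref{eq:sigma} give the relations
$$
[\xi(f)g]=[\xi(g)+\tr(A)g],\qquad [fg]=[E(g)]-n\sigma[g].
$$
Each $\xi_A$ with $A\in\fg$ is a multiple of $E$ plus a field $\xi$ as above.
Since $f$ is generic, $f=E(f)$ and the forms $\xi(f)$ thus span $V^*$. Linear
vector fields do not raise degrees, so the relations express the class of any
polynomial of degree $k+1$ through $\sigma$ and classes of polynomials of degree
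at most $k$. The lemma follows by induction on $k$.
\end{proof}

\section{Bernstein Polynomials and a compact cycle}
\label{sec:Bernstein}

In this section we construct the integral, use it to prove the symmetry of Sato's
$b$-function, and then state and prove the main result. Let $\cD_V$ be the Weyl
algebra, and let $P\mapsto P^{\mathsf T}$ be its anti-automorphism with
$x_i\mapsto x_i$ and $\partial_{x_i}\mapsto-\partial_{x_i}$. Recall that the
polynomials $B\in\dC[s]$ satisfying an equation
\begin{equation}\label{eq:Bernstein}
P(s)\,h^{s+1}=B(s)\,h^s,\qquad P(s)\in\cD_V[s],
\end{equation}
form an ideal, whose monic generator is the Bernstein polynomial $b_h$.

\begin{lemma}\label{lem:integral}
There is a linear form $\oint$ on the holomorphic $n$-forms on $V\setminus D$
which vanishes on exact forms and satisfies
$\oint\frac{\vol}{h}=\oint e^{-f}\frac{\vol}{h}=1$. For $P\in\cD_V$ and
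holomorphic functions $\varphi,\psi$ on $V\setminus D$, we have
\begin{equation}\label{eq:parts}
\oint\varphi\,P(\psi)\vol=\oint P^{\mathsf T}(\varphi)\,\psi\vol .
\end{equation}
\end{lemma}
\begin{proof}
Fix $v\in V\setminus D$ and let $\pi:K\to V\setminus D$, $k\mapsto kv$. The vector
fields $k\mapsto A_ik$ form a frame of $K$, which we use to orient $K$. By
\eqref{eq:Saito}, the form $\pi^*\frac{\vol}{h}$ takes the constant value
$\kappa\neq0$ on this frame. Its integral is therefore non-zero, and we put
$$
\oint\gamma:=\int_K\pi^*\gamma\Big/\int_K\pi^*\frac{\vol}{h}.
$$
By Stokes' formula $\oint$ kills exact forms. As the forms
$\partial_{x_i}(\varphi\psi)\vol$ are exact, \eqref{eq:parts} follows. For $j>0$
the form $f^j\frac{\vol}{h}=\frac1j\,d(f^j\omega)$ is exact. The series for
$e^{-f}$ converges uniformly on $\pi(K)$, so $\oint e^{-f}\frac{\vol}{h}=1$.
\end{proof}

The first part of the next lemma is due to Sato, and we repeat the usual argument
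(see \cite[section 2.3]{Kim}). The second part was proved in \cite{GS} by Fourier
transformation of annihilators.

\begin{lemma}\label{lem:Sato}
There is $b\in\dC[s]$ with $h^*(\partial)\,h^{s+1}=b(s)\,h^s$. It satisfies
$b(s)=(-1)^nb(-s-2)$.
\end{lemma}
\begin{proof}
For $k\in K$ we have $|\chi(k)|=1$, hence
$h^*(k^{\mathsf T}y)=\overline{h(k^{-1}\overline y)}=\chi(k)h^*(y)$. By the chain
rule, $h^*(\partial)(\varphi\circ k)=\chi(k)\,(h^*(\partial)\varphi)\circ k$.
Taking $\varphi=h^{m+1}$, $m\in\dZ$, we see that
$h^{-s}h^*(\partial)h^{s+1}\in\cO_V[h^{-1}][s]$ is $K$-invariant. So it is killed
by the fields $\xi_{A_i}$. These form a frame on $V\setminus D$ by
\eqref{eq:Saito}, so it lies in $\dC[s]$. Finally, \eqref{eq:parts} gives for all
$m\in\dZ$
\[
b(m)=\oint h^{-m-1}\,h^*(\partial)(h^{m+1})\vol
=(-1)^n\oint h^*(\partial)(h^{-m-1})\,h^{m+1}\vol=(-1)^nb(-m-2).\qedhere
\]
\end{proof}

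\begin{theorem}[\cite{Sev1}]\label{theo:main}
For every reductive linear free divisor $D=h^{-1}(0)$ and every generic
$f\in V^*$,
$$
b_h(s)=b_{G_1(\log D)}(s+1).
$$
\end{theorem}

The link between the two sides is provided by the numbers
$$
c_m:=\oint e^{-f}h^{-m-1}\vol,\qquad m\in\dZ,
$$
through the following lemma.

\begin{lemma}\label{lem:moments}
If $g\in\cO_V$ and $q\in\dC[s]$ satisfy $[g]=q(\sigma)[1]$, then
$\oint g\,e^{-f}h^{-m-1}\vol=q(m)\,c_m$ for all $m\in\dZ$.
\end{lemma}
\begin{proof}
The map $\alpha\mapsto\oint e^{-f}h^{-m}\,\eta\wedge\alpha$ kills the multiples of
$\eta$. It also kills $\alpha=(d-df\wedge)\beta$, for which the integrand is
$-d(e^{-f}h^{-m}\eta\wedge\beta)$. So it defines a linear form $\lambda_m$ on $L$,
with $\lambda_m[g]=\oint g\,e^{-f}h^{-m-1}\vol$. The form
$$
d\,\iota_E\big(g\,e^{-f}h^{-m-1}\vol\big)=\big(E(g)-fg-nm\,g\big)\,e^{-f}h^{-m-1}\vol
$$
is exact, so $\lambda_m\circ\sigma=m\lambda_m$ by \eqref{eq:sigma}. Hence
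$\lambda_m(q(\sigma)[1])=q(m)c_m$.
\end{proof}

\begin{proof}[Proof of the theorem]
We first compute the residue. By lemma \ref{lem:cyclic} there is $p\in\dC[s]$ with
$[h]=p(\sigma)[1]$, and lemma \ref{lem:moments} gives
\begin{equation}\label{eq:recursion}
c_{m-1}=p(m)\,c_m .
\end{equation}
Since $c_0=1$, it follows that $p\neq0$ and that $c_m\neq0$ for all $m\geq0$. If
$q(\sigma)[1]=0$, lemma \ref{lem:moments} now shows that $q(m)=0$ for all
$m\geq0$, so $q=0$. Thus $q\mapsto q(\sigma)[1]$ is an isomorphism $\dC[s]\to L$.
Because $t\,q(\sigma)[1]=q(\sigma-1)p(\sigma)[1]$, it induces an isomorphism
\begin{equation}\label{eq:fibre}
\dC[s]/(p)\cong L/tL
\end{equation}
under which $s$ acts as $\sigma$. So $b_{G_1(\log D)}$ is the monic scalar multiple
of $p$.

Next, consider any equation \eqref{eq:Bernstein}. Write
$P(s)^{\mathsf T}e^{-f}=\sum_j s^jg_j\,e^{-f}$ with $g_j\in\cO_V$, and
$[g_j]=q_j(\sigma)[1]$. Put $Q(s):=\sum_j(-s-1)^jq_j(s-1)$. We specialize
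\eqref{eq:Bernstein} to $s=-m-1$ and use \eqref{eq:parts}, lemma
\ref{lem:moments} and \eqref{eq:recursion} in turn:
\begin{align*}
B(-m-1)\,c_m&=\oint e^{-f}\,P(-m-1)(h^{-m})\vol
=\sum_j(-m-1)^j\oint g_j\,e^{-f}h^{-m}\vol\\
&=Q(m)\,c_{m-1}=Q(m)\,p(m)\,c_m .
\end{align*}
As $c_m\neq0$ for $m\geq0$, we obtain $B(-s-1)=Q(s)p(s)$. So $p(-s-1)$ divides
every $B$. For $P=h^*(\partial)$ we have $P^{\mathsf T}e^{-f}=h^*(a)e^{-f}$, so $Q$
is the non-zero constant $h^*(a)$ and
\begin{equation}\label{eq:bp}
b(s)=h^*(a)\,p(-s-1).
\end{equation}
Hence $b$ generates the ideal of all $B$, and $b_h$ is its monic scalar multiple.
By lemma \ref{lem:Sato} and \eqref{eq:bp},
$b(s)=(-1)^nb(-s-2)=(-1)^nh^*(a)\,p(s+1)$. Passing to monic polynomials gives the
theorem.
\end{proof}

\noindent\textbf{Remark:} The proof does not use that $L$ is free over $\dC[t]$,
nor the degree of either polynomial. It contains Gyoja's theorem for $h$, namely
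the statement that $b$ is a scalar multiple of $b_h$.

\section{Consequences and an Example}
\label{sec:Consequences}

The structure of $L$, known from \cite{dGMS} and \cite{Sev1}, can now be read off.

\begin{corollary}\label{cor:free}
The polynomial $b_h$ has degree $n$. The $\dC[t]$-module $L$ is free with basis
$[1],\sigma[1],\ldots,\sigma^{n-1}[1]$, and its connection is given by
$b(\sigma-1)[1]=h^*(-a)\,t[1]$.
\end{corollary}
\begin{proof}
Clearly $\deg b\leq n$, and the coefficient of $s^n$ in $b$ is the constant
function $h\cdot h^*(\grad\log h)$. At a point $x$ where $|h|$ is maximal on the
unit sphere, we have $\grad\log h=n\overline x$. So this coefficient equals
$n^n|h(x)|^2\neq0$, and $\deg p=\deg b=n$. Under $L\cong\dC[s]$, the element
$t^j\sigma^i[1]$ then corresponds to a polynomial of degree $nj+i$. For $j\geq0$
and $0\leq i<n$ these elements therefore form a $\dC$-basis. The last formula
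restates $b(s-1)=(-1)^nh^*(a)p(s)$.
\end{proof}

We also recover the analogue of Malgrange's theorem \cite{Mal} obtained in
\cite{Sev1}, again without a normal form. Let $G_0(h):=G_0(\log D)/tG_0(\log D)$ be
the logarithmic Brieskorn lattice, and let
$\widetilde G_0(h):=\sum_{k\geq0}(\nabla_{\theta\partial_\theta})^kG_0(h)$ be its
saturation, the sum being formed in $G_0(h)[\theta^{-1}]$.

\begin{theorem}[\cite{Sev1}]
The $\dC[\theta]$-module $\widetilde G_0(h)$ is free of rank $n$. In particular,
$G_0(h)$ is regular singular at $\theta=0$. The monic minimal polynomial of the
residue on $\widetilde G_0(h)$ satisfies
$b_{\widetilde G_0(h)}(n(s+1))=n^nb_h(s)$.
\end{theorem}
\begin{proof}
Give $x_i$, $dx_i$ and $\theta$ degree one. Then $G(\log D)$ is graded, and setting
$\theta=1$ identifies its part of degree zero with $L$. Thus
$G(\log D)=\dC[\theta,\theta^{-1}]\otimes L$, with $t$ acting as $\theta^n\otimes t$
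and $\nabla_{t\partial_t}$ as $1\otimes\sigma$. By \eqref{eq:connection}, the
operator $\nabla_{\theta\partial_\theta}+n\nabla_{t\partial_t}$ is multiplication
by the degree. Putting $N=L/tL$, we get
$$
G_0(h)[\theta^{-1}]=\dC[\theta,\theta^{-1}]\otimes N,\qquad
\nabla_{\theta\partial_\theta}=\theta\partial_\theta\otimes1-1\otimes n\sigma .
$$
The image of $G_0(h)$ is spanned by classes of forms $\theta^jg\omega$ with
$j\geq0$. So it lies in $\dC[\theta]\otimes N$, and it contains
$\theta^j\otimes[1]$ for all $j\geq0$. Since $[1]$ is cyclic for $\sigma$, the
saturation is $\dC[\theta]\otimes N$, with residue $-n\sigma$. By
\eqref{eq:fibre}, the minimal polynomial of this residue is a scalar multiple of
$p(-s/n)$. The formula now follows from \eqref{eq:bp} and corollary
\ref{cor:free}.
\end{proof}

\noindent\textbf{Example:} For $h=x_1\cdots x_n$ the group $K$ is the compact
torus, and $\oint\varphi\vol$ is the coefficient of $(x_1\cdots x_n)^{-1}$ in the
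Laurent series of $\varphi$. Hence
$$
c_m=\frac{\big((-1)^na_1\cdots a_n\big)^m}{(m!)^n}\qquad(m\geq0).
$$
The recursion \eqref{eq:recursion} shows that the spectral polynomial is $s^n$, in
agreement with $b_h(s)=(s+1)^n$. For an arbitrary reductive linear free divisor the
same recursion gives $c_m=h^*(-a)^m/\big(b(0)b(1)\cdots b(m-1)\big)$.

\end{document}
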